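\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Oo}{\mathcal O}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ab}{{\alpha\beta}}

\begin{document}

\title[Comparison principles with general L\'evy measures]{Comparison principles for nondegenerate integro-PDEs with general L\'evy measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the comparison principle for Isaacs integro-PDEs with a uniformly elliptic diffusion and state dependent L\'evy measures of any order up to two. It suffices that the measures be $1/2$-H\"older continuous in a weighted $L^1$ transport distance, the same exponent that is asked of the diffusion in the theory without jumps. No L\'evy--It\^o structure, density, symmetry or convexity is assumed, and the sub- and supersolution need only be bounded and uniformly continuous. The proof rests on a second order bound at the maximum points of a doubling of variables, which is the square root of the bound given by the penalization.
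\end{abstract}

\maketitle

\section{Introduction}

This paper is about the comparison principle for the equation
\begin{equation}\label{eq}
I(u,x):=\sup_{\alpha\in\mathcal A}\inf_{\beta\in\mathcal B}\big\{-\tr(A_\ab(x) D^2u)-b_\ab(x)\cdot Du-L^\ab(u,x)+c_\ab(x)u+f_\ab(x)\big\}=0
\end{equation}
in a bounded open set $\Oo\subset\R^d$. The matrices $A_\ab$ are uniformly elliptic, and
\[
L^\ab(u,x)=\int_{\R^d}\big[u(x+z)-u(x)-\chi(z)Du(x)\cdot z\big]\,d\mu_x^\ab(z),
\]
where $\chi$ is a cutoff function and the L\'evy measures $\mu_x^\ab$ depend on $x$. This is the Isaacs equation of a game in which both players control a jump-diffusion.

The classical comparison theorems concern nonlocal terms of order at most one \cite{So,Say} or of L\'evy--It\^o form \cite{JK,BI}. Guillen, Mou and \'Swi\k{e}ch \cite{GMS} unified the two cases by coupling $\mu_x$ with $\mu_y$. Their hypothesis is Lipschitz continuity in an $L^p$ transport metric $\dd_{\mathbb L_p}$, with $p$ at least the order of the operator. As they point out, for $p>1$ it is hard to verify outside the L\'evy--It\^o class. Indeed it can fail for $\mu_x=k(x)\mu$ with $k$ smooth (Example \ref{ex:atoms}). When one of the two functions is $C^1$, they can treat kernels of order $\sigma>1$ which are H\"older in $x$ with exponent above $\sigma-1$; see also \cite{MS}. Later work uses transport distances together with a superlinear Hamiltonian \cite{CLLT}, couples whole generators \cite{DFKN}, or allows measures which differ from one another by finite measures \cite{DI}. The general problem is described as open in \cite{DI,STT}.

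For equations with a nondegenerate diffusion, existence and regularity were studied in \cite{M,MZ}. For convex equations one can hope to deduce uniqueness from second order regularity, but nonconvex equations need not have classical solutions \cite{NV}. Without jumps, uniqueness is known if $A_\ab$ is H\"older continuous with exponent above $1/2$ \cite{IL}, or even slightly below $1/2$ \cite{T,JS,K}.

We show that this last result persists in the presence of general jumps, under the same exponent. Comparison holds for \eqref{eq} if $A_\ab$ is $1/2$-H\"older and the L\'evy measures are $1/2$-H\"older in a transport distance $\dd_2$ of $L^1$ type. This distance is controlled both by $\dd_{\mathbb L_2}$ and by a weighted total variation, so it is easy to estimate. For jumps of order $\sigma\in(1,2]$ the exponent $(\sigma-1)/2$ suffices, and all these exponents can be lowered slightly (Theorem \ref{thm:main}). In particular, comparison holds as soon as $x\mapsto\int\phi\,d\mu_x^\ab$ is Lipschitz for $C^2$ test functions $\phi$, with constant $C\|\phi\|_{C^2}$ (Corollary \ref{cor:lip}).

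The nondegenerate diffusion is essential to the proof. Thus the theorem does not contain that of \cite{GMS} and does not settle the problem for pure jump equations. We do not prove that the exponents are optimal.

\subsection{The basic idea}
Suppose that $\mu_x=k(x)\mu$ with $k\in C^{0,s}$, and that $u(x)-v(y)-S|x-y|^2$ has a maximum at $(x,y)$. The term to be controlled is
\[
(k(x)-k(y))\int\big[u(x+z)-u(x)-\chi(z)p\cdot z\big]\,d\mu(z),\qquad p=2S(x-y).
\]
The penalization bounds the integrand by $S|z|^2$. Since $|x-y|$ is of order $1/S$, this forces $s\ge1$. We prove that at the maximum point the integrand is in fact at most $C\sqrt S\,|z|^2$, which gives $s=1/2$.

The heuristic reason is that, for the diffusion, $\max_x[u(x)-S|x-y|^2]-v(y)$ is a subsolution with a margin of order $|D^2u|^2/S$. It should not have a maximum near which $u$ bends by much more than $\sqrt S$. This reasoning is circular, because the errors made by the jumps at nearby points involve the very quantity to be estimated. We turn it into an iteration. If $u$ bends too much at one maximum point, then a Hopf barrier produces a maximum point of a slightly stiffer problem, and the equation forces $u$ to bend even more there. After finitely many steps the bending exceeds what the penalization allows.

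We borrow several ideas: couplings with a reservoir at the origin from \cite{FG,GMS}, the concave penalization from \cite{IL,LR,BCI}, improvement of flatness from \cite{C}, and the use of $C^{1,\theta}$ bounds to pass below the exponent $1/2$ from \cite{T,CIL,K}. Using the equation only at contact points is in the spirit of \cite{Sav}.

\subsection{Outline of the paper}
Section \ref{s:not} fixes notation and Section \ref{s:dist} introduces the distance. The results are stated in Section \ref{s:main}. Section \ref{s:dbl} contains the doubling inequality. In Section \ref{s:reg} we show that a subsolution and a supersolution are jointly $C^{1,\theta}$ where they touch. Section \ref{s:comp} contains the second order bound, the proof of the comparison principle, and examples.

\section{Notation and definitions}\label{s:not}

We write $B_r$ for the open ball of radius $r$ about $0$ and $\mathrm{BUC}(\R^d)$ for the bounded uniformly continuous functions. The space $C^2_b(\R^d)$ consists of the functions which are bounded together with their continuous derivatives up to order two. A L\'evy measure is a Borel measure $\mu$ on $\R^d\setminus\{0\}$ with $\int\min\{1,|z|^2\}\,d\mu<\infty$. We fix a Lipschitz function $\chi$ with $\mathbf 1_{B_1}\le\chi\le\mathbf 1_{B_2}$ and put
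\[
\delta_pu(x,z)=u(x+z)-u(x)-\chi(z)\,p\cdot z .
\]
A different cutoff only changes the drift. For a pair $(z,z')$ we write $\rho=\max\{|z|,|z'|\}$. The indices $\alpha,\beta$ are often omitted, and all estimates are uniform in them.

\begin{DEF}
A function $u\in\mathrm{BUC}(\R^d)$ is a viscosity subsolution of \eqref{eq} if $I(\varphi,x)\le0$ whenever $x\in\Oo$, $\varphi\in C_b^2(\R^d)$, $\varphi\ge u$ and $\varphi(x)=u(x)$. Supersolutions are defined by reversing both inequalities.
\end{DEF}

For $x_0\in\Oo$, the frozen diffusion is $F_{x_0}(X)=\sup_\alpha\inf_\beta\{-\tr(A_\ab(x_0)X)\}$.

\begin{DEF}
A number $\theta\in(0,1)$ is a \emph{regularity exponent} if there are $\bar\theta\in(\theta,1)$ and $C$ such that, for every $x_0\in\Oo$, every bounded viscosity solution of $F_{x_0}(D^2w)=0$ in $B_1$ satisfies $\|w\|_{C^{1,\bar\theta}(B_{1/2})}\le C\|w\|_{L^\infty(B_1)}$.
\end{DEF}

There is always a regularity exponent depending only on $d$ and the ellipticity constants \cite[Corollary 5.7]{CC}. If each $F_{x_0}$ is convex or concave, every $\theta<1$ is one \cite[Theorem 6.6]{CC}. We also use the following standard facts \cite{IL,CIL}. In a ball, $F_{x_0}(D^2w)=0$ has a continuous viscosity solution for any continuous boundary data, and it satisfies the comparison principle for semicontinuous sub- and supersolutions.

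\section{A transportation distance for L\'evy measures}\label{s:dist}

As in \cite{FG,GMS}, a \emph{coupling} of two L\'evy measures $\mu,\nu$ is a Borel measure $\pi$ on $\R^d\times\R^d\setminus\{(0,0)\}$ whose marginals coincide with $\mu$ and $\nu$ on $\R^d\setminus\{0\}$. Mass may thus be sent to the origin or taken from it.

\begin{DEF}
For $1\le\sigma\le2$, let
\[
\dd_\sigma(\mu,\nu)=\inf_\pi\int\min\{1,|z-z'|\}\,\min\{1,\rho\}^{\sigma-1}\,d\pi(z,z'),
\]
where the infimum is over all couplings.
\end{DEF}

This is a distance of Fortet--Mourier type; the triangle inequality will not be needed. It is nonincreasing in $\sigma$. Leaving the common mass in place and sending the rest to the origin gives
\[
\dd_\sigma(\mu,\nu)\le\int\min\{1,|z|\}^\sigma\,d|\mu-\nu| .
\]
Recall from \cite{GMS} that $\dd_{\mathbb L_2}(\mu,\nu)^2=\inf_\pi\int|z-z'|^2d\pi$. For measures on $B_1$ with second moments at most $\Lambda$, the Cauchy--Schwarz inequality gives $\dd_2\le\sqrt{2\Lambda}\,\dd_{\mathbb L_2}$. The distance $\dd_2$ is also controlled by smooth test functions.

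\begin{lem}\label{lem:zol}
Let $\int\min\{1,|z|^2\}\,d(\mu+\nu)\le2\Lambda$. Suppose that $|\int\phi\,d\mu-\int\phi\,d\nu|\le\eta\|\phi\|_{C^2}$ for all $\phi\in C_b^2(\R^d)$ which vanish near $0$. Then $\dd_2(\mu,\nu)\le C(d,\Lambda)\sqrt\eta$.
\end{lem}

\begin{proof}
Since $\dd_2(\mu,\nu)\le2\Lambda$, we may assume $0<\eta\le1/16$. Let $\Psi(z)=\min\{1,|z|\}z$ and $\varrho(z,z')=\min\{1,|\Psi(z)-\Psi(z')|\}$. We have $D\Psi\ge\min\{1,|z|\}I$, and at least a quarter of the segment $[z,z']$ lies outside $B_{\rho/2}$. Hence $\varrho$ is a metric, and the cost defining $\dd_2$ is at most $8\varrho$.

By the duality theorem of \cite[Appendix A]{GMS}, $\inf_\pi\int\varrho\,d\pi$ is the supremum of $\int\phi\,d\mu+\int\psi\,d\nu$ over integrable pairs with $\phi(0)=\psi(0)=0$ and $\phi(z)+\psi(z')\le\varrho(z,z')$. For such a pair, the function $g(z)=\inf_{z'}[\varrho(z,z')-\psi(z')]$ is $1$-Lipschitz for $\varrho$ and satisfies $\phi\le g\le-\psi$. So it suffices to bound $\int g\,d\mu-\int g\,d\nu$ when $|g|\le\min\{1,|z|^2\}$ and $|Dg|\le2\min\{1,|z|\}$.

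By a dyadic partition of unity, $g=\sum_{j\ge0}g_j$, where $g_0$ is supported in $\{|z|\ge1/2\}$, $g_j$ is supported in $\{2^{-j-1}\le|z|\le2^{-j+1}\}$ for $j\ge1$, and $|Dg_j|\le C2^{-j}$. Mollify $g_j$ at scale $\sqrt\eta\,2^{-j}$. The partial sums of the mollified series vanish near $0$ and have $C^2$ norm at most $C/\sqrt\eta$. They differ from those of $g$ by at most $C\sqrt\eta\min\{1,|z|^2\}$. The lemma follows by dominated convergence.
\end{proof}

\section{Assumptions and main results}\label{s:main}

Let $\lambda,\Lambda,c_0>0$, let $\gamma,s\in(0,1]$ and $\sigma\in[1,2]$, and let $\omega$ be a modulus of continuity. The following are to hold for all $x,y\in\Oo$ and all $\alpha,\beta$.

\smallskip
\textbf{Assumption A.} $\lambda I\le A_\ab(x)\le\Lambda I$ and $|A_\ab(x)-A_\ab(y)|\le\Lambda|x-y|^\gamma$.

\smallskip
\textbf{Assumption B.} $\int\min\{1,|z|^2\}\,d\mu^\ab_x\le\Lambda$, and $\int_{|z|\le r}|z|^2d\mu_x^\ab\le\omega(r)$ for $r\le1$.

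\smallskip
\textbf{Assumption C.} $\dd_\sigma(\mu_x^\ab,\mu_y^\ab)\le\Lambda|x-y|^s$.

\smallskip
\textbf{Assumption D.} The functions $b_\ab,c_\ab,f_\ab$ are bounded by $\Lambda$ and have modulus of continuity $\omega$, and $c_\ab\ge c_0$.

\begin{thm}\label{thm:main}
Let Assumptions A--D hold, let $\theta$ be a regularity exponent, and suppose that
\begin{equation}\label{exps}
\gamma>\frac{1-\theta}{2-\theta},\qquad s>\frac{\sigma-1-\theta}{2-\theta}.
\end{equation}
If $u$ is a viscosity subsolution and $v$ a viscosity supersolution of \eqref{eq}, and $u\le v$ in $\R^d\setminus\Oo$, then $u\le v$ in $\Oo$.
\end{thm}

For every $\theta\in(0,1)$ the right sides in \eqref{exps} are smaller than $1/2$ and $(\sigma-1)/2$, respectively. This gives the first corollary. The second follows from the first and Lemma \ref{lem:zol}.

\begin{cor}\label{cor:half}
Under Assumptions A--D, comparison holds if $\gamma\ge1/2$ and $s\ge(\sigma-1)/2$. In particular it holds if $A_\ab$ is $1/2$-H\"older and $\mu_x^\ab$ is $1/2$-H\"older with respect to $\dd_2$.
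\end{cor}

\begin{cor}\label{cor:lip}
Let Assumptions A, B and D hold with $\gamma=1/2$. Suppose that
\[
\Big|\int\phi\,d\mu_x^\ab-\int\phi\,d\mu_y^\ab\Big|\le\Lambda|x-y|\,\|\phi\|_{C^2}
\]
for all $\phi\in C_b^2(\R^d)$ which vanish near $0$. Then comparison holds for \eqref{eq}.
\end{cor}

From now on the hypotheses of Theorem \ref{thm:main} are in force and $u,v$ are fixed. The letter $C$ denotes constants which depend only on the equation, $\theta$, $u$ and $v$, unless we say otherwise. Since $\dd_\sigma$ is nonincreasing in $\sigma$ and $s>0$, we may assume that $\sigma>1+\theta$. We put
\[
\kappa=\frac{\sigma-1-\theta}{1-\theta}\in(0,1],\qquad \ell=\frac{2-\theta}{2-2\theta}>1 .
\]
Then \eqref{exps} reads
\begin{equation}\label{exps2}
2\gamma\ell>1,\qquad s\ell>\kappa/2 .
\end{equation}

\section{The doubling inequality}\label{s:dbl}

For $0<r<1$, every coupling $\pi$ of $\mu_x$ and $\mu_y$ satisfies
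\begin{equation}\label{mass}
\int_{\rho\le r}\rho^2\,d\pi\le2\omega(r),\qquad\pi(\{\rho\ge r\})\le2\Lambda r^{-2}.
\end{equation}
Let $\pi_{xy}$ be a coupling whose cost is at most $2\Lambda|x-y|^s$; for $x=y$ we take the diagonal one. If $g$ is bounded and uniformly continuous, then $|g(z)-g(z')|\le\epsilon+C_{g,\epsilon}\min\{1,|z-z'|\}$ for each $\epsilon>0$. Therefore, for fixed $r$ and $g$,
\begin{equation}\label{weak}
\sup_{\alpha,\beta}\int_{\rho\ge r}|g(z)-g(z')|\,d\pi_{xy}\to0\qquad\text{as }|x-y|\to0 .
\end{equation}
We also note that, if $0\le g\le T'$ in $\R^d$ and $g\le T|z|^2$ in $B_1$, then $\int g\,d\mu_x\le T\omega(r)+\Lambda T'r^{-2}$ for every $r<1$. Hence
\begin{equation}\label{negl}
\int g\,d\mu_x=o(T)\qquad\text{as }T'/T\to0 .
\end{equation}

The next two lemmas are versions of standard results \cite{JK,BI}. We include proofs because uniformity in the controls matters.

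\begin{lem}\label{lem:point}
Let $u-\varphi$ have a local maximum at $x\in\Oo$, with $\varphi$ of class $C^2$ near $x$, and let $p=D\varphi(x)$. Let $g\ge\delta_pu(x,\cdot)$ be a Borel function bounded in absolute value by a multiple of $\min\{1,|z|^2\}$. Then, at $x$,
\[
\sup_\alpha\inf_\beta\Big\{-\tr(AD^2\varphi)-b\cdot p-\int g\,d\mu_x+cu+f\Big\}\le0 .
\]
The symmetric statement holds for $v$.
\end{lem}

\begin{proof}
Assume $\varphi(x)=u(x)$. Take $u_n\in C_b^2(\R^d)$ with $u\le u_n\le u+n^{-3}$. Take a smooth cutoff $\eta_n$ which equals $1$ within distance $1/n$ of $x$ and vanishes beyond distance $2/n$. For large $n$, the function $\varphi_n=\eta_n\varphi+(1-\eta_n)u_n$ touches $u$ from above at $x$, and
\[
L(\varphi_n,x)\le\int g\,d\mu_x+C_{\varphi,g}\,\omega(2/n)+\Lambda/n.
\]
Now let $n\to\infty$.
\end{proof}

\begin{lem}\label{lem:dbl}
Let $u(x)-v(y)-\varphi(x,y)$ have a local maximum at $(x,y)\in\Oo\times\Oo$, with $\varphi$ of class $C^2$ near this point. Put $p=D_x\varphi$, $q=-D_y\varphi$, and
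\begin{align*}
\Delta(z,z')&=\delta_pu(x,z)-\delta_qv(y,z'),\\
E&=b(x)\cdot p-b(y)\cdot q-c(x)u(x)+c(y)v(y)-f(x)+f(y).
\end{align*}
For each $\alpha,\beta$, let $\pi_\ab$ be a coupling of $\mu_x^\ab$ and $\mu_y^\ab$, and let $\mathbb A_\ab\ge0$ be a symmetric $2d\times2d$ matrix with diagonal blocks $A_\ab(x)$ and $A_\ab(y)$. Then
\begin{equation}\label{dbl}
0\le\sup_{\alpha,\beta}\Big\{\tr(\mathbb A_\ab D^2\varphi)+\int\Delta^+\,d\pi_\ab+E_\ab\Big\}.
\end{equation}
\end{lem}

\begin{proof}
Adding a quartic term, we may assume that the maximum is strict. Replace $u$ and $v$ by their sup- and inf-convolutions, and apply the lemmas of Jensen and Aleksandrov \cite[Appendix]{CIL}. This gives points of twice differentiability which maximize a $C^2$-small perturbation of the doubled function over a fixed ball. Passing to the points which realize the convolutions, we get $(x_n,y_n,p_n,q_n)\to(x,y,p,q)$ and jets $(p_n,X_n)\in J^{2,+}u(x_n)$, $(q_n,Y_n)\in J^{2,-}v(y_n)$ such that
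\[
\operatorname{diag}(X_n,-Y_n)\le D^2\varphi(x,y)+o(1),\qquad
\delta_{p_n}u(x_n,z),\ -\delta_{q_n}v(y_n,z)\le Q\min\{1,|z|^2\},
\]
with $Q$ independent of $n$. The matrices $X_n$ and $-Y_n$ are bounded above. By Lemma \ref{lem:point} and uniform ellipticity they are also bounded below.

Let $\eta$ be a continuous cutoff equal to $1$ in $B_{\epsilon/2}$ and to $0$ outside $B_\epsilon$. Apply Lemma \ref{lem:point} at $x_n$ with $g=\eta Q|z|^2+(1-\eta)\delta_{p_n}u(x_n,\cdot)$, and symmetrically at $y_n$. Subtract the two inequalities and let $n\to\infty$. By \eqref{weak} the limit is uniform in $\alpha,\beta$. We obtain \eqref{dbl} with $\int\Delta^+d\pi$ replaced by
\[
2Q\omega(\epsilon)+\int\big[(1-\eta(z))\delta_pu(x,z)-(1-\eta(z'))\delta_qv(y,z')\big]\,d\pi .
\]
The integrand is at most $2Q\rho^2$ on $\{\rho\le r\}$, and it converges uniformly to $\Delta$ as $\epsilon\to0$. In view of \eqref{mass}, it remains to let $\epsilon\to0$ and then $r\to0$.
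\end{proof}

The \emph{synchronous} choice of $\mathbb A$ has off-diagonal block $\sqrt{A(x)}\sqrt{A(y)}$. For it, Assumption A gives
\begin{equation}\label{sync}
\tr\big(\mathbb A\,D^2_{(x,y)}|x-y|^2\big)=2\tr\big[(\sqrt{A(x)}-\sqrt{A(y)})^2\big]\le C|x-y|^{2\gamma}.
\end{equation}

\section{Regularity at points of contact}\label{s:reg}

We assume that $0\in\Oo$; later the origin will be a maximum point of $u-v$. To a quadruple $(x,y,p,q)$ we associate the functions
\[
U(z)=u(x+z)-u(x)-p\cdot z,\qquad V(z)=v(y+z)-v(y)-q\cdot z .
\]

\begin{lem}\label{lem:cpt}
Let $(x_k,y_k,p_k,q_k)$ be quadruples with $x_k,y_k\to x_0\in\Oo$. Let $r_k\to0$ and $1+|p_k|+|q_k|=o(N_k)$. Put
\[
\tilde U_k(\zeta)=\frac{U_k(r_k\zeta)}{N_kr_k^2},\qquad\tilde V_k(\zeta)=\frac{V_k(r_k\zeta)}{N_kr_k^2}.
\]

(i) If $\tilde U_k\le Q(1+|\zeta|^2)$ in $\R^d$, then the upper half-relaxed limit $\overline U$ is a subsolution of $F_{x_0}(D^2w)=0$. If $\tilde V_k\ge-Q(1+|\zeta|^2)$ in $\R^d$, then the lower half-relaxed limit $\underline V$ is a supersolution.

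(ii) Suppose that both bounds hold, that $\tilde U_k\le1$ and $\tilde V_k\ge-1$ in $\overline B_1$, and that $\delta_k:=\max_{\overline B_1}(\tilde U_k-\tilde V_k)\to0$. Then there is a solution $w$ of $F_{x_0}(D^2w)=0$ in $B_{1/2}$, with $|w|\le1$ and $w(0)=0$, such that along a subsequence
\[
\tilde U_k\le w+o(1),\qquad\tilde V_k\ge w-o(1)\qquad\text{uniformly in }\overline B_{1/4}.
\]
\end{lem}

\begin{proof}
Constants in this proof may depend on $Q$, and in (i) on the test function.

(i) Let $\overline U-\phi$ have a finite strict local maximum at $\zeta_0$. Along a subsequence, $\tilde U_k-\phi$ attains its maximum over a fixed ball at points $\zeta_k\to\zeta_0$, and $\tilde U_k(\zeta_k)$ is bounded. With the growth bound, this gives
\[
\tilde U_k(\zeta_k+\xi)-\tilde U_k(\zeta_k)-D\phi(\zeta_k)\cdot\xi\le C|\xi|^2\qquad\text{for all }\xi .
\]
Thus $u$ is touched from above at $\hat x=x_k+r_k\zeta_k$ by a function with Hessian $N_kD^2\phi(\zeta_k)$ and gradient $\hat p=o(N_k)$. The function $g=(\delta_{\hat p}u(\hat x,\cdot))^+$ is at most $CN_k|z|^2$ in $B_1$, and at most $C(1+|\hat p|)=o(N_k)$ everywhere. By \eqref{negl} its integral is $o(N_k)$. Dividing the inequality of Lemma \ref{lem:point} by $N_k$, we get $F_{x_0}(D^2\phi(\zeta_0))\le0$. The proof for $\underline V$ is the same.

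(ii) Let $L=128+512d\Lambda/\lambda$. We claim that for large $k$
\begin{equation}\label{IL}
\tilde U_k(\zeta)-\tilde V_k(\zeta_0)\le\delta_k+L|\zeta-\zeta_0|^{1/2}\qquad\text{for }\zeta\in\overline B_1,\ \zeta_0\in\overline B_{1/2}.
\end{equation}
If not, then along a subsequence and for some $\zeta_0\in\overline B_{1/2}$ depending on $k$, the function
\[
\tilde U_k(\zeta)-\tilde V_k(\zeta')-\delta_k-\tilde\varphi(\zeta,\zeta'),\qquad\tilde\varphi=L|\zeta-\zeta'|^{1/2}+128|\zeta'-\zeta_0|^2,
\]
has a positive maximum over $\overline B_1\times\overline B_1$. At a maximum point we have $0<|\zeta-\zeta'|<1/8$ and $|\zeta'-\zeta_0|<1/8$. Both points therefore lie in $B_{3/4}$, and both values $\tilde U_k(\zeta),\tilde V_k(\zeta')$ lie in $[-1,1]$.

Put $T=L|\zeta-\zeta'|^{-3/2}\ge L$. Then $|D\tilde\varphi|\le CT$, and in each variable the first order Taylor remainder of $\tilde\varphi$ with increment $\xi$ is at most $CT|\xi|^2$. The same upper bound holds for the corresponding remainders of $\tilde U_k$ at $\zeta$ and of $-\tilde V_k$ at $\zeta'$. This follows from maximality for $|\xi|\le1/4$, and from the growth bounds for larger $\xi$.

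Apply Lemma \ref{lem:dbl} at $\hat x=x_k+r_k\zeta$, $\hat y=y_k+r_k\zeta'$, with the coupling which sends all mass to the origin. As in (i), the integral and $E$ are $o(N_kT)$. Let $e$ be the direction of $\zeta-\zeta'$, and put $\Sigma=\sqrt{A(\hat x)-\lambda I}$ and $\Sigma'=\sqrt{A(\hat y)-\lambda I}$. Take $\mathbb A\ge0$ with off-diagonal block $\lambda(I-2e\otimes e)+\Sigma\Sigma'$. If $Z$ is the Hessian of $L|\cdot|^{1/2}$ at $\zeta-\zeta'$, then
\[
\tr(\mathbb AD^2\tilde\varphi)=\tr\big[(4\lambda e\otimes e+(\Sigma-\Sigma')^2)Z\big]+256\tr A(\hat y)\le-\lambda T+o(T)+256d\Lambda .
\]
Hence $0\le-\lambda T/2+o(T)$. This contradiction proves \eqref{IL}.

The functions
\[
w_k(\zeta_0)=\max\Big\{-1,\ \max_{\zeta\in\overline B_1}\big[\tilde U_k(\zeta)-L|\zeta-\zeta_0|^{1/2}\big]\Big\}
\]
are equicontinuous. In $\overline B_{1/2}$ they satisfy $|w_k|\le1$ and $\tilde U_k\le w_k\le\tilde V_k+\delta_k$. Pass to a subsequence along which they converge uniformly, and let $w$ solve $F_{x_0}(D^2w)=0$ in $B_{1/2}$ with their limit as boundary data. By (i) and comparison for $F_{x_0}$, we have $\overline U\le w\le\underline V$ in $B_{1/2}$. Finally $w(0)=0$, because $\overline U(0)\ge0\ge\underline V(0)$.
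\end{proof}

\begin{prop}\label{prop:C1}
There are $r_0\in(0,1)$ and $C_0\ge1$, with $B_{r_0}\subset\Oo$, such that the following holds. Let $x,y\in B_{r_0}$, $0<R\le r_0$ and $N\ge1+|p|+|q|$. Suppose that in $\R^d$
\begin{equation}\label{hyp}
U\le N(R^2+|z|^2),\qquad V\ge-N(R^2+|z|^2),\qquad U-V\le N|z|^2 .
\end{equation}
Then there is $\xi\in\R^d$ with $|\xi|\le C_0NR$ such that
\begin{equation}\label{C1}
U(z)-\xi\cdot z,\ \ \xi\cdot z-V(z)\ \le\ C_0N\big(R^{1-\theta}|z|^{1+\theta}+|z|^2\big)\qquad\text{for all }z.
\end{equation}
Moreover, any $C^2$ function touching $u$ from above at $x$ has gradient $p+\xi$ there.
\end{prop}

\begin{proof}
There is $\bar C$ such that every $w$ as in Lemma \ref{lem:cpt}(ii) satisfies $|Dw(0)|\le\bar C$ and $|w(\zeta)-Dw(0)\cdot\zeta|\le\bar C|\zeta|^{1+\bar\theta}$ in $\overline B_{1/4}$. Fix $\epsilon\le1/4$ with $\bar C\epsilon^{1+\bar\theta}\le\epsilon^{1+\theta}/2$. Put $C_*=\bar C/(1-\epsilon^\theta)$ and $Q=(1+C_*)\epsilon^{-2}$.

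Arguing by contradiction with Lemma \ref{lem:cpt}(ii) at $x_0=0$, we find $\epsilon_0\in(0,1)$ with the following property. Suppose a quadruple and numbers $r',N'$ satisfy $|x|,|y|,r'\le\epsilon_0$ and $1+|p|+|q|\le\epsilon_0N'$. Suppose also that the rescaled functions $\tilde U,\tilde V$ obey the bounds of that lemma, with $\tilde U-\tilde V\le\epsilon_0$ in $\overline B_1$. Then for some $|\xi'|\le\bar C$,
\begin{equation}\label{step}
\tilde U-\xi'\cdot\zeta,\ \ \xi'\cdot\zeta-\tilde V\le\epsilon^{1+\theta}\qquad\text{in }\overline B_\epsilon .
\end{equation}

Let $M=2/\epsilon_0$ and $r_0\le\epsilon_0/(1+4C_*)$. Put $R_j=\epsilon^jR$ and $N_j=MN\epsilon^{j(\theta-1)}$. We construct vectors $\xi_j$, with $\xi_0=0$ and $|\xi_{j+1}-\xi_j|\le\bar CN_jR_j$, such that
\begin{equation}\label{ind}
U-\xi_j\cdot z,\ \ \xi_j\cdot z-V\le N_jR_j^2\qquad\text{in }\overline B_{R_j}.
\end{equation}
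This holds for $j=0$. Assume that it holds up to $j$. Then $|\xi_j-\xi_i|\le C_*N_iR_i$ for $i\le j$. So for $i<j$ and $R_{i+1}<|z|\le R_i$, the left sides of \eqref{ind} are at most $(1+C_*)N_iR_i^2\le QN_j|z|^2$. By \eqref{hyp} they are also at most $QN_j|z|^2$ for $|z|>R$. Furthermore,
\[
1+|p+\xi_j|+|q+\xi_j|\le(1/M+2C_*r_0)N_j\le\epsilon_0N_j,
\]
and $U-V\le\epsilon_0N_jR_j^2$ in $\overline B_{R_j}$. Thus \eqref{step} applies to $(x,y,p+\xi_j,q+\xi_j)$ with $r'=R_j$ and $N'=N_j$, and it yields $\xi_{j+1}$. The limit $\xi=\lim\xi_j$ satisfies $|\xi-\xi_j|\le C_*N_jR_j$. With \eqref{ind} and \eqref{hyp} this gives \eqref{C1}.

Suppose that a $C^2$ function touching $u$ from above at $x$ has gradient $p+\xi+2e$ with $e\ne0$. With $\bar p=p+\xi+e$, we then have
\[
u(x+z)-u(x)-\bar p\cdot z\le-|e\cdot z|+o(|z|).
\]
Apply Lemma \ref{lem:cpt}(i) with $x_k=x$, $p_k=\bar p$ and $N_k=1/r_k$. We get a subsolution with $\overline U\le-|e\cdot\zeta|$ and $\overline U(0)=0$. It is touched from above at $0$ by $-(e\cdot\zeta)^2$. This is impossible, since $F_x(-2e\otimes e)>0$.
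\end{proof}

The next lemma gives the Lipschitz bound which makes an $L^1$ transport cost sufficient.

\begin{lem}\label{lem:lip}
Let $x,y\in B_{r_0/2}$, $0<R\le r_0/6$ and $N\ge1+|p|+|q|$. Suppose that \eqref{hyp} holds, and that $U-V\le K|z|^2$ in $\R^d$ for some $K\ge0$. Then
\[
U(z_0)-V(z_0')\le9KR^2+38C_0NR\,|z_0-z_0'|\qquad\text{for }z_0,z_0'\in\overline B_R .
\]
\end{lem}

\begin{proof}
Let $L=38C_0NR$ and
\[
\Phi(z,z')=U(z)-V(z')-L|z-z'|-4N\big(|z-z_0|^2+|z'-z_0'|^2\big).
\]
It suffices to show that $\Phi\le9KR^2$. We have $\Phi\le6NR^2-2N(|z-z_0|^2+|z'-z_0'|^2)$. So we may assume that $\Phi$ has a positive maximum at a point $(z,z')$, and then $|z-z_0|,|z'-z_0'|\le2R$. If $z=z'$, the maximum is at most $K|z|^2\le9KR^2$.

Suppose that $z\ne z'$. Since $U(z)>V(z')$, both values lie in $[-10NR^2,10NR^2]$. Consider the quadruple
\[
(x+z,\ y+z',\ \hat p,\ \hat q),\qquad\hat p=p+8N(z-z_0),\qquad\hat q=q-8N(z'-z_0').
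\]
It satisfies the hypotheses of Proposition \ref{prop:C1} with $37N$ in place of $N$. The first two bounds in \eqref{hyp} follow from those for $U$ and $V$. The third follows from $\Phi(z+\zeta,z'+\zeta)\le\Phi(z,z')$. On the other hand, $u$ is touched from above at $x+z$ by a smooth function with gradient $\hat p+L(z-z')/|z-z'|$. Hence $L\le37C_0NR$, a contradiction.
\end{proof}

\section{Comparison principle}\label{s:comp}

\begin{DEF}
A quadruple $(x,y,p,q)$ with $x,y\in B_{r_0/2}$ is a \emph{contact of type $(S,K)$} if
\begin{equation}\label{contact}
U(z)-V(z')\le S|z-z'|^2+K|z'|^2\qquad\text{for all }z,z'\in\R^d .
\end{equation}
Its \emph{opening} is the least number $H\ge K$ such that $U\le H|z|^2$ and $V\ge-H|z|^2$ in $\R^d$.
\end{DEF}

Taking $z=0$ or $z'=0$ in \eqref{contact} shows that $H\le S+K$. We will improve this to $H\le C\sqrt{SK}$.

\begin{lem}\label{lem:contact}
There is $K_0\ge r_0^{-2}$ such that every contact of type $(S,K)$ with $K\ge K_0$ has the following properties.

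(i) $1+|p|+|q|\le C\sqrt K\le K$.

(ii) $U(z),\,-V(z)\le CK\big[(\sqrt K|z|)^{\theta-1}+1\big]|z|^2$ for all $z\ne0$.

(iii) If $U-V\le K^\sharp|z|^2$ in $\R^d$, where $0\le K^\sharp\le K$, then for $0<r\le r_0/6$
\[
\int_{\rho\le r}\big(U(z)-V(z')\big)^+\,d\pi_{xy}\le CK^\sharp\omega(r)+CH^\kappa K^{1-\kappa}|x-y|^s .
\]
\end{lem}

\begin{proof}
Since $u$ and $v$ are bounded, \eqref{contact} with $z=z'=(q-p)/(2K)$ gives $|p-q|\le C\sqrt K$. Proposition \ref{prop:C1} therefore applies to $(x,y,p-q,0)$ with $R=K^{-1/2}$ and $N=CK$. As $u$ is touched from above at $x$ by a paraboloid with gradient $p$, we have $\xi=q$. This proves (i) and (ii).

Let $0<\rho\le r_0/6$. By (ii) and the definition of $H$, the bounds \eqref{hyp} hold with $R=\rho$ and $N=\min\{H,CK\rho^{\theta-1}\}\ge K$. We have $N\rho\le CH^\kappa K^{1-\kappa}\rho^{\sigma-1}$, because $\theta+\kappa(1-\theta)=\sigma-1$. Lemma \ref{lem:lip} gives
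\[
U(z)-V(z')\le9K^\sharp\rho^2+CH^\kappa K^{1-\kappa}\rho^{\sigma-1}|z-z'| .
\]
Integrating against $\pi_{xy}$ and using \eqref{mass}, we obtain (iii).
\end{proof}

The following proposition is the key estimate.

\begin{prop}\label{prop:key}
There are constants $C_1$ and $K_1\ge K_0$ such that every contact of type $(S,K)$ with
\begin{equation}\label{adm}
K_1\le K\le S,\qquad|x-y|\le K^{-1/2}(K/S)^\ell,\qquad|y|+4K^{-1/2}\le r_0/2
\end{equation}
has opening $H\le C_1\sqrt{SK}$.
\end{prop}

\begin{proof}
Choose an integer $n\ge5$ and then a number $m\ge1$ such that
\[
5/n+48\cdot5^{1+\theta}C_0\,n^{-\theta}\le1/2,\qquad4m^2\lambda n^{-2}-2md\Lambda\ge1 .
\]
The function $\Gamma(\zeta)=e^{-m|\zeta|^2}$ satisfies $|D\Gamma|\le m$ and $|D^2\Gamma|\le2m$, and
\begin{equation}\label{hopf}
\tr(AD^2\Gamma(\zeta))\ge e^{-m}\qquad\text{for }1/n\le|\zeta|\le1 .
\end{equation}
Put $C_2=e^m(2d\Lambda+2)$ and $C_3=16+mC_2$. We will take $C_1$ large depending on these constants, and then $K_1$ large.

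Call a contact \emph{bad} if it satisfies \eqref{adm} and $H>C_1\sqrt{SK}$. Since $H\le2S$, a bad contact has
\begin{equation}\label{small}
t:=K/S<4/C_1^2 .
\end{equation}
We will show that a bad contact of type $(S,K)$ gives rise to a bad contact of type
\[
(S',K')=(2S,C_3K).
\]
The ratio $t'=K'/S'$ is at least $8t$. Repeating the construction therefore contradicts \eqref{small}, which proves the proposition.

\medskip
\noindent Step 1. (The scale of the bending)

Since $H>K$, there is $\bar z\ne0$ such that, with $r=|\bar z|$,
\begin{equation}\label{bend}
\max\{U(\bar z),-V(\bar z)\}>Hr^2/2 .
\end{equation}
Lemma \ref{lem:contact}(ii) gives $H/(2K)<C[(\sqrt Kr)^{\theta-1}+1]$, while $H/K>C_1t^{-1/2}$. So for large $C_1$,
\begin{equation}\label{scale}
r\le K^{-1/2}\big(4C\sqrt t/C_1\big)^{1/(1-\theta)}\le K^{-1/2}.
\end{equation}

\medskip
\noindent Step 2. (New contacts)

Let $\tau=C_2K$. For $j=1,\dots,n-1$, put $\bar z_j=j\bar z/n$ and
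\[
\Phi_j(z,z')=U(z)-V(z')-2S|z-z'|^2-K|z'|^2+\tau r^2\,\Gamma\Big(\frac{z'-\bar z_j}r\Big).
\]
By \eqref{contact}, $\Phi_j\le-S|z-z'|^2+\tau r^2\Gamma((z'-\bar z_j)/r)$, with equality at $(0,0)$. Hence $\Phi_j$ has a positive global maximum at some point $(z_j,z_j')$, and
\begin{equation}\label{loc}
|z_j'-\bar z_j|\le|\bar z_j|\le r,\qquad|z_j-z_j'|\le r\sqrt{C_2t}.
\end{equation}
Put $x_j=x+z_j$, $y_j=y+z_j'$, and
\[
p_j=p+4S(z_j-z_j'),\qquad q_j=q+4S(z_j-z_j')-2Kz_j'+\tau rD\Gamma\Big(\frac{z_j'-\bar z_j}r\Big).
\]
By maximality and Taylor's formula, $(x_j,y_j,p_j,q_j)$ satisfies \eqref{contact} with the constants $2S$ and $K+m\tau\le K'$.

This quadruple also satisfies \eqref{adm} with $(S',K')$, if $C_1$ is large. First, $K'\le S'$ by \eqref{small}. Next, $\frac12+\frac1{2(1-\theta)}=\ell$, so \eqref{scale} and \eqref{loc} give $|z_j-z_j'|\le K^{-1/2}t^\ell$. Since $C_3\ge16$ and $\ell>1$, it follows that
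\[
|x_j-y_j|\le2K^{-1/2}t^\ell\le(K')^{-1/2}(t')^\ell .
\]
Finally, $|y_j|+4(K')^{-1/2}\le|y|+2r+K^{-1/2}\le r_0/2$. In particular $x_j,y_j\in B_{r_0/2}$, and we have a contact of type $(S',K')$.

Using \eqref{small}, \eqref{loc} and $K\le\sqrt{SK}<H/C_1$, we may also take $C_1$ so large that
\begin{equation}\label{close}
\tau\le K'\le H,\qquad|z_j-z_j'|\le r/n,\qquad|p_j-p|,\ |q_j-q|\le Hr/n .
\end{equation}

\medskip
\noindent Step 3. (One of the new contacts misses its target)

We claim that $|z_j'-\bar z_j|>r/n$ for some $j$.

We have $|z_j|\le3r$ and $|z_j'|\le2r$. Also $U(z_j)-V(z_j')>-Hr^2$, because the maximum of $\Phi_j$ is positive. Hence $U(z_j)\ge-5Hr^2$ and $V(z_j')\le10Hr^2$. By \eqref{close} and Lemma \ref{lem:contact}(i), the new contact satisfies the hypotheses of Proposition \ref{prop:C1} with $R=r$ and $N=24H$. There $\xi=0$, since $u$ is touched from above at $x_j$ with gradient $p_j$. Thus for $|\zeta|\le r$,
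\begin{equation}\label{chain}
U(z_j+\zeta)-U(z_j),\ \ V(z_j')-V(z_j'+\zeta)\ \le\ \frac{Hr}n|\zeta|+48C_0Hr^{1-\theta}|\zeta|^{1+\theta}.
\end{equation}
By the definition of $H$, this also holds for $j=0$, with $z_0=z_0'=0$.

Put $z_n=z_n'=\bar z$. If the claim were false, consecutive points of each of the chains $(z_j)$ and $(z_j')$ would be at most $5r/n$ apart. Summing \eqref{chain} along the chains would give
\[
\max\{U(\bar z),-V(\bar z)\}\le\big(5/n+48\cdot5^{1+\theta}C_0\,n^{-\theta}\big)Hr^2\le Hr^2/2 .
\]
This contradicts \eqref{bend}.

\medskip
\noindent Step 4. (Using the equation)

Fix $j$ as in the claim. Let $h=|x_j-y_j|$, and let $H'$ be the opening of this contact. Apply Lemma \ref{lem:dbl} at the maximum point of $\Phi_j$, with the synchronous matrix and the coupling $\pi_{x_jy_j}$. By \eqref{sync}, \eqref{hopf} and \eqref{loc}, the second order term is at most
\[
CSh^{2\gamma}+2d\Lambda K-e^{-m}\tau=CSh^{2\gamma}-2K .
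\]
By Lemma \ref{lem:contact}(i), $|E|$ and $|\Delta|$ are at most $C\sqrt{K'}$. Split the integral at $\rho=r_1\le r_0/6$. Lemma \ref{lem:contact}(iii) and \eqref{mass} give
\[
2K\le CSh^{2\gamma}+CK'\omega(r_1)+Cr_1^{-2}\sqrt{K'}+C(H')^\kappa(K')^{1-\kappa}h^s .
\]
Fix $r_1$ so that $CC_3\,\omega(r_1)\le1/2$. Since $h\le(K')^{-1/2}(t')^\ell$, $t'\le1$ and $2\gamma\ell>1$, we have $Sh^{2\gamma}\le(K')^{1-\gamma}$. So, if $K_1$ is large, the first three terms on the right add up to at most $K$. Consequently $K\le C(H')^\kappa(K')^{1-\kappa}h^s$. Using $s\ell>\kappa/2$, we deduce that
\[
\Big(\frac{H'}{K'}\Big)^\kappa\ge\frac{(K')^{s/2}(t')^{-s\ell}}{CC_3}\ge\frac{K_1^{s/2}}{CC_3}\,(t')^{-\kappa/2}.
\]
For large $K_1$ this says that $H'>C_1K'(t')^{-1/2}=C_1\sqrt{S'K'}$. The new contact is therefore bad.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $m_0=\sup(u-v)>0$. The supremum is attained at a point of $\Oo$, which we take as the origin.

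\medskip
\noindent Step 1. (Expansion at the maximum)

Proposition \ref{prop:C1} applies to $(0,0,0,0)$ with $R=r_0$ and $N=C$. Let $p_*$ be the vector it provides. By \eqref{C1}, the quadruple $(0,0,p_*,p_*)$ satisfies \eqref{hyp} for every $R\le r_0/6$, with $N=CR^{\theta-1}$. Lemma \ref{lem:lip} with $K=0$ yields
\begin{equation}\label{exp}
u(x)-v(y)-m_0-p_*\cdot(x-y)\le CR^\theta|x-y|\qquad\text{if }R=\max\{|x|,|y|\}\le r_0/6 .
\end{equation}

\medskip
\noindent Step 2. (Doubling of variables)

Fix $\delta\in(0,1)$. Let $\psi(y)=|y|^2/(1+|y|^2)$, so that $|D^2\psi|\le2$. Consider
\[
\Phi(x,y)=u(x)-v(y)-p_*\cdot(x-y)-S|x-y|^2-\delta\psi(y).
\]
We have $\Phi(0,0)=m_0$. As $S\to\infty$, the set $\{\Phi\ge m_0\}$ shrinks to $(0,0)$, because $u$ and $v$ are bounded and uniformly continuous. For large $S$, let $(x,y)$ be a global maximum point and let $h=|x-y|$. By \eqref{exp},
\[
Sh^2+\delta|y|^2/2\le CR^\theta h .
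\]
This first gives $R^{2-\theta}\le C_\delta h$, and then
\begin{equation}\label{rate}
h\le C_\delta S^{-\ell},
\end{equation}
where $C_\delta$ denotes constants which also depend on $\delta$.

With $p=p_*+2S(x-y)$ and $q=p-\delta D\psi(y)$, we obtain a contact of type $(S,\delta)$. Since $\ell>1$, both $p$ and $q$ tend to $p_*$. Choose $K\ge K_1$, depending on $\delta$ but not on $S$, with $K^{\ell-1/2}\ge C_\delta$ and $4K^{-1/2}\le r_0/4$. Our contact is also of type $(S,K)$, and it satisfies \eqref{adm} for large $S$. By Proposition \ref{prop:key}, its opening satisfies $H\le C_1\sqrt{SK}$.

\medskip
\noindent Step 3. (Using the equation)

Apply Lemma \ref{lem:dbl} with the synchronous matrix and $\pi_{xy}$. Below, $o(1)$ refers to $S\to\infty$ with $\delta$ fixed.

By \eqref{sync}, \eqref{rate} and \eqref{exps2}, the second order term is at most $CSh^{2\gamma}+C\delta=C\delta+o(1)$. Let $r=r_0/6$. Lemma \ref{lem:contact}(iii) with $K^\sharp=\delta$ gives
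\[
\int_{\rho\le r}\Delta^+\,d\pi_{xy}\le C\delta+C_\delta S^{\kappa/2-s\ell}=C\delta+o(1).
\]
For the remaining jumps, $\Phi(x+z,y+z)\le\Phi(x,y)$ implies
\[
\Delta(z,z')\le\delta+|v(y+z)-v(y+z')|+|p|\,|\chi(z)z-\chi(z')z'|+2|p-q| .
\]
By \eqref{mass} and \eqref{weak}, the integral of $\Delta^+$ over $\{\rho>r\}$ is at most $C\delta+o(1)$. Finally, Assumption D gives $E\le-c_0m_0+o(1)$.

Letting $S\to\infty$ in \eqref{dbl}, we get $c_0m_0\le C\delta$ with $C$ independent of $\delta$. This is a contradiction for small $\delta$.
\end{proof}

\subsection{Examples}

\begin{ex}\label{ex:gen}
Let $(Z,\mathfrak m)$ be a $\sigma$-finite measure space, and let $\mu_x^\ab$ be the image of $k_\ab(x,\xi)\,d\mathfrak m(\xi)$ under a measurable map $T_x^\ab:Z\to\R^d$. Suppose that $0\le k\le1$ and
\[
|k(x,\xi)-k(y,\xi)|\le C|x-y|^s,\qquad\min\{1,|T_x|\}\le g,\qquad|T_x-T_y|\le C|x-y|^sg,
\]
where $0\le g\le1$ and $\int g^\sigma d\mathfrak m<\infty$. Assumption B holds by dominated convergence. To verify Assumption C, push $\min\{k(x,\cdot),k(y,\cdot)\}\,\mathfrak m$ forward by $(T_x,T_y)$ and send the remaining mass to the origin.

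With $\sigma=2$ and $s=1/2$, Corollary \ref{cor:half} thus allows an arbitrary reference measure, with both the intensity and the jump size $1/2$-H\"older in $x$.
\end{ex}

\begin{ex}
Let $1<\sigma<2$ and $d\mu_x^\ab=k_\ab(x,z)|z|^{-d-\sigma}dz$. Suppose that $k_\ab$ is nonnegative, bounded, measurable in $z$, and H\"older in $x$ with exponent $s=(\sigma-1)/2$, uniformly in $z,\alpha,\beta$. By Example \ref{ex:gen}, Assumption C holds with any $\sigma'\in(\sigma,2]$ in place of $\sigma$. For $\sigma'$ close to $\sigma$, the second inequality in \eqref{exps} holds. So comparison holds when $\gamma\ge1/2$, with no symmetry or lower bound on the kernels.
\end{ex}

\begin{ex}\label{ex:atoms}
Let $|e|=1$ and $\mu_x=k(x)\sum_{j\ge1}j^{-2}4^j\delta_{2^{-j}e}$ with $k>0$. These measures integrate $|z|^p$ for no $p<2$. Any excess mass at $e/2$ has to travel at least the distance $1/4$, so
\[
\dd_{\mathbb L_2}(\mu_x,\mu_y)\ge\tfrac12|k(x)-k(y)|^{1/2}.
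\]
If $k$ is smooth and not locally constant, the transport condition of \cite{GMS} fails. In particular there is no L\'evy--It\^o representation which is Lipschitz in $L^2$. Corollary \ref{cor:half} applies to every bounded $1/2$-H\"older $k$.
\end{ex}

\begin{ex}
The lower bound on $A$ cannot be dropped from Corollary \ref{cor:half}, even without jumps. This is a form of Girsanov's classical example. Consider
\[
w-|x|^{1/2}w''=|x|^{3/2}-3/4\qquad\text{in }(-1,1).
\]
With $t=\min\{|x|,1\}$, the function $u=t^{3/2}$ is a subsolution, since it cannot be touched from above at $0$ by a $C^2$ function. The function $v=(3t-1)/2$ is a supersolution. They agree for $|x|\ge1$, but $u(0)>v(0)$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BCI} G. Barles, E. Chasseigne and C. Imbert, \emph{H\"older continuity of solutions of second-order non-linear elliptic integro-differential equations}, J. Eur. Math. Soc. 13 (2011), 1--26.

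\bibitem{BI} G. Barles and C. Imbert, \emph{Second-order elliptic integro-differential equations: viscosity solutions' theory revisited}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 567--585.

\bibitem{C} L. A. Caffarelli, \emph{Interior a priori estimates for solutions of fully non-linear equations}, Ann. of Math. 130 (1989), 189--213.

\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., 1995.

\bibitem{CLLT} A. Ciomaga, T. M. L\^e, O. Ley and E. Topp, \emph{Comparison principle for general nonlocal Hamilton--Jacobi equations with superlinear gradient}, arXiv:2409.11124.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{DI} A. Davini and H. Ishii, \emph{Nonlocal viscous Hamilton--Jacobi equations with state-dependent measures on abstract spaces: Lipschitz regularity and comparison principles}, arXiv:2612.30110.

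\bibitem{DFKN} S. Della Corte, F. Fuchs, R. C. Kraaij and M. Nendel, \emph{A comparison principle based on couplings of partial integro-differential operators}, arXiv:2410.19566.

\bibitem{FG} A. Figalli and N. Gigli, \emph{A new transportation distance between non-negative measures, with applications to gradients flows with Dirichlet boundary conditions}, J. Math. Pures Appl. 94 (2010), 107--130.

\bibitem{GMS} N. Guillen, C. Mou and A. \'Swi\k{e}ch, \emph{Coupling L\'evy measures and comparison principles for viscosity solutions}, Trans. Amer. Math. Soc. 372 (2019); arXiv:1805.06955.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{JK} E. R. Jakobsen and K. H. Karlsen, \emph{A ``maximum principle for semicontinuous functions'' applicable to integro-partial differential equations}, NoDEA 13 (2006), 137--165.

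\bibitem{JS} R. Jensen and A. \'Swi\k{e}ch, \emph{Uniqueness and existence of maximal and minimal solutions of fully nonlinear elliptic PDE}, Commun. Pure Appl. Anal. 4 (2005), 199--207.

\bibitem{K} N. V. Krylov, \emph{To the theory of viscosity solutions for uniformly elliptic Isaacs equations}, J. Funct. Anal. 267 (2014); arXiv:1404.1629.

\bibitem{LR} T. Lindvall and L. C. G. Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. 14 (1986), 860--872.

\bibitem{M} C. Mou, \emph{Existence of $C^\alpha$ solutions to integro-PDEs}, arXiv:1801.01028.

\bibitem{MS} C. Mou and A. \'Swi\k{e}ch, \emph{Uniqueness of viscosity solutions for a class of integro-differential equations}, NoDEA 22 (2015), 1851--1882.

\bibitem{MZ} C. Mou and Y. P. Zhang, \emph{Regularity theory for second order integro-PDEs}, arXiv:1809.05589.

\bibitem{NV} N. Nadirashvili and S. Vl\u{a}du\c{t}, \emph{Nonclassical solutions of fully nonlinear elliptic equations}, Geom. Funct. Anal. 17 (2007), 1283--1296.

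\bibitem{Sav} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem{Say} A. Sayah, \emph{\'Equations d'Hamilton--Jacobi du premier ordre avec termes int\'egro-diff\'erentiels. I}, Comm. Partial Differential Equations 16 (1991), 1057--1074.

\bibitem{STT} R. Schwab, S. N. T. Tu and O. Turanova, \emph{Viscosity solutions for integro-differential equations with gradient and source terms}, arXiv:2611.34533.

\bibitem{So} H. M. Soner, \emph{Optimal control with state-space constraint. II}, SIAM J. Control Optim. 24 (1986), 1110--1122.

\bibitem{T} N. S. Trudinger, \emph{Comparison principles and pointwise estimates for viscosity solutions of nonlinear elliptic equations}, Rev. Mat. Iberoamericana 4 (1988), 453--468.

\end{thebibliography}

\end{document}
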